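\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Ex}{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\red}{/\!\!/}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Quantization and reduction for quasi-symplectic groupoids]{Quantization commutes with reduction for proper quasi-symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

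\begin{abstract}
We prove that quantization commutes with reduction for Hamiltonian actions of arbitrary proper quasi-symplectic groupoids. A prequantization of the groupoid singles out a discrete set of Bohr--Sommerfeld leaves, and the possibly singular reduced spaces at these leaves have Riemann--Roch numbers. We show that these numbers turn composition of Hamiltonian bimodules into multiplication of matrices. Nothing is assumed about the isotropy groups or about the integral affine geometry of the leaf space. As consequences we obtain an index formula for compact Hamiltonian spaces of source-proper symplectic groupoids, a version of the Guillemin--Sternberg principle for non-Hamiltonian torus actions, and Verlinde factorization for all compact Lie groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Two classical theorems describe how the reduced spaces of a Hamiltonian action of a compact Lie group fit together. The Duistermaat--Heckman theorem \cite{DH} is local on the set of momentum values: the class of the reduced form varies linearly, and hence the volume varies polynomially. The principle that quantization commutes with reduction, conjectured in \cite{GS} and proved in \cite{Mei1,MS}, is global: the Riemann--Roch numbers of the reduced spaces at all integral values, singular or not, add up to an index of the space one started from.

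Mol \cite{Mol} recently proved the first theorem, at arbitrary singular values, for Hamiltonian actions of proper quasi-symplectic groupoids \cite{BCWZ,Xu}. This setting contains ordinary and group-valued momentum maps, Lagrangian torus fibrations, and the symplectic realizations of Poisson manifolds of compact types \cite{CFM} that carry an action of the integrating groupoid. In this paper we prove the second theorem for all these groupoids. Such a result is called for by the programme of quantizing Poisson manifolds through their groupoids \cite{WX,LGX}, and by Landsman's proposal \cite{Lan} to read the Guillemin--Sternberg principle as the functoriality of quantization. The difficulty is that there is no global group, and hence no representation to decompose. The leaf space looks like the quotient of a Lie coalgebra only locally. It can, for example, be any closed integral affine manifold.\\

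We now state the results. Let $\G\rightrightarrows M$ be a proper quasi-symplectic groupoid with leaf space $B:=M/\G$, and fix a prequantization of it (Definition \ref{def:preq}). Each isotropy group $\G_x$ then has a central extension $\wt\G_x$ by the circle, whose Lie algebra is split as $\g_x\oplus\R$. A \textbf{Bohr--Sommerfeld pair} $\pi=(b,\rho)$ consists of a leaf $b$ and an irreducible representation $\rho$ of $\wt\G_x$, for $x\in b$, on which the circle acts with weight one and $\g_x$ acts by zero. We write $\widehat\G$ for the set of these pairs, up to isomorphism. Only finitely many lie over a compact subset of $B$. When $\G_x$ is connected there is at most one over $b$.

A Hamiltonian space $J:S\to M$ is called \textbf{proper} if $S/\G\to B$ is proper. If $S$ is proper and prequantized by a line bundle $L$, it has a \textbf{multiplicity} $m_S(b,\rho)\in\Z$ at each pair. This is the Riemann--Roch number of the reduced space $\underline S_b:=J^{-1}(b)/\G$, in the following sense (Proposition \ref{prop:mult}).
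\begin{itemize}
\item It depends only on the part of $S$ over a neighbourhood of $b$, and vanishes if $\underline S_b=\emptyset$.
\item If $\G$ acts locally freely over $b$, it is the Riemann--Roch number of the orbifold $\underline S_b$ with coefficients in the bundle induced by $L\otimes\rho^*$.
\item If $\G_x$ is connected, it is the number that Meinrenken and Sjamaar \cite{MS} attach to the singular space $\underline S_b$.
\end{itemize}

\begin{Thm}[Quantization commutes with reduction]\label{thm:QR}
Let $S$ and $S'$ be proper prequantized Hamiltonian spaces of $\G$. Suppose that $\G$ acts locally freely on $S\times_MS'$ and that the symplectic orbifold $X:=(S\times_M\overline{S'})/\G$ is compact. Then
\begin{equation*}
\RR(X)=\sum_{\pi\in\widehat\G}m_S(\pi)\,m_{S'}(\pi),
\end{equation*}
and only finitely many terms are non-zero.
\end{Thm}

In the language of \cite{Xu}, $X$ is the classical intertwiner space of $S$ and $S'$. The right-hand side counts the quantum intertwiners. The reduced spaces that enter it may be arbitrarily singular.

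\begin{Ex}
For the cotangent groupoid $G\ltimes\g^*$ of a compact Lie group, $\widehat\G$ is the set of irreducible representations of $G$. If $G$ is connected and $S,S'$ are compact, Theorem \ref{thm:QR} is then a form of the theorem of \cite{Mei1,MS}, which is an input to our proof. For the groupoid $G\ltimes G$ that governs the group-valued momentum maps of \cite{AMM}, with $G$ simple and simply connected, $\widehat\G$ is the set of weights at the given level. One recovers the factorization theorem of Meinrenken and Woodward \cite{MW}. For the torus bundle that acts on a Lagrangian torus fibration, one recovers the equality between the Riemann--Roch number and the number of Bohr--Sommerfeld fibres \cite{And,FFY,HKY}.
\end{Ex}

Theorem \ref{thm:QR} is the scalar case of our main result. A \textbf{$(\G_1,\G_2)$-bimodule} is a Hamiltonian space of $\G_1\times\overline{\G}_2$, where the bar reverses the sign of the forms. If it is proper and prequantized, its multiplicities form a matrix $m_S(\pi_1,\pi_2)$ indexed by $\widehat\G_1\times\widehat\G_2$. Bimodules are composed by reduction: $S\circ S':=(S\times_{M_2}S')/\G_2$. The identity for this composition is the groupoid itself.

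\begin{Thm}[Functoriality]\label{thm:functor}
Let $\G_1,\G_2,\G_3$ be prequantized proper quasi-symplectic groupoids. Let $S$ be a $(\G_1,\G_2)$-bimodule and $S'$ a $(\G_2,\G_3)$-bimodule, both proper and prequantized. Suppose that $\G_2$ acts freely on $S\times_{M_2}S'$ and that $S\circ S'$ is proper. Then, for all $\pi_1\in\widehat\G_1$ and $\pi_3\in\widehat\G_3$,
\begin{equation*}
m_{S\circ S'}(\pi_1,\pi_3)=\sum_{\pi\in\widehat\G_2}m_S(\pi_1,\pi)\,m_{S'}(\pi,\pi_3),
\end{equation*}
and only finitely many terms are non-zero. The matrix of the identity bimodule is the identity matrix.
\end{Thm}

We give three applications. Suppose first that $\G$ is a symplectic groupoid whose source map is proper. A pair $(b,\rho)$ then defines a vector bundle on the compact symplectic leaf $b$, induced from $\rho$. Let $d(b,\rho)$ be its Riemann--Roch number. For $G\ltimes\g^*$ this is the dimension of the corresponding representation.

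\begin{Cor}\label{cor:symp}
For every compact prequantized Hamiltonian space $S$ of a prequantized source-proper symplectic groupoid,
\begin{equation*}
\RR(S)=\sum_{\pi\in\widehat\G}m_S(\pi)\,d(\pi).
\end{equation*}
If $\G$ itself is compact, then $\RR(\G)=\sum_\pi d(\pi)^2$.
\end{Cor}

The results of \cite{Mol} describe the reduced spaces one stratum of the momentum image at a time. Corollary \ref{cor:symp} is a relation between the reduced spaces over all the strata. It has content even for torus actions, if these are not Hamiltonian.

\begin{Cor}\label{cor:torus}
Let a torus $T$ act symplectically, with isotropic orbits, on a compact prequantized symplectic manifold $(S,L)$. Let $Z\subset S$ be the union of the orbits along which $L$ has trivial holonomy. Then $Z/T$ is a possibly singular symplectic quotient, and $\RR(S)=\RR(Z/T)$.
\end{Cor}

Finally, let $G$ be any compact Lie group, not necessarily connected or simply connected, with an invariant inner product on $\g$. Fix a prequantization of $\G=G\ltimes G$. Let $\Sigma$ be a compact oriented surface, every component of which has boundary, with each boundary circle declared incoming or outgoing. The space $\mathcal M(\Sigma)$ of flat $G$-bundles, framed at one point of each boundary circle, is a Hamiltonian space of a product of copies of $\G$ and $\overline\G$.

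\begin{Cor}\label{cor:verlinde}
Let $\Sigma'$ be obtained from $\Sigma$ by gluing an incoming circle to an outgoing one, and suppose that every component of $\Sigma'$ still has boundary. Any prequantization of $\mathcal M(\Sigma)$ induces one of $\mathcal M(\Sigma')$, and
\begin{equation*}
m_{\mathcal M(\Sigma')}(\pi_1,\dots,\pi_r)=\sum_{\pi\in\widehat\G}m_{\mathcal M(\Sigma)}(\pi_1,\dots,\pi_r,\pi,\pi).
\end{equation*}
\end{Cor}

Here the labels $\pi$ involve representations of the possibly disconnected centralizers in $G$, and not just conjugacy classes.\\

The closest earlier work is \cite{MW}, where the moduli spaces are cut along a polyhedral subdivision of the Weyl alcove. A twisted $K$-theoretic treatment of that case is given in \cite{Mei2}. Proper momentum maps for a fixed group are treated in \cite{Par,MZ}. For locally defined torus actions, Fujita, Furuta and Yoshida \cite{FFY} localize the Riemann--Roch number analytically. To our knowledge, Theorems \ref{thm:QR} and \ref{thm:functor} are new for general groupoids.

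Like \cite{Mei1,MW}, we use the symplectic cuts of Lerman \cite{Ler} and Woodward \cite{Woo}. However, we do not subdivide $B$ and we use no gluing formula. We cover $B$ by small \emph{overlapping} polytopes, and show that the Riemann--Roch numbers of the cuts along their intersections satisfy inclusion--exclusion. As in the relative index theorem \cite{GL}, this uses only that the index is the integral of a local density. Allowing orbifold cuts at non-integral levels makes it possible to take the polytopes small, at any level of prequantization. Different local models are compared by cutting the groupoid itself, in the spirit of \cite{Par,MT}.

Two things are not done here. We do not treat compositions for which the middle groupoid fails to act locally freely. We also do not identify the group generated by $\widehat\G$ with a twisted $K$-group, as \cite{FHT} does for $G\ltimes G$.\\

\textbf{\underline{Outline:}} In \S1 we add prequantum data to the linearization theorem for proper quasi-symplectic groupoids. In \S2 we construct the cuts and prove the inclusion--exclusion formula. In \S3 we extend the theorem of Meinrenken and Sjamaar to disconnected groups, in the form that we need, and define the multiplicities. The theorems and their corollaries are proved in \S4.\\

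\textbf{\underline{Conventions:}} Orbifolds need not be effective. A prequantization of a closed $2$-form $\omega$ is a Hermitian line (orbi)bundle $L$ with a unitary connection of curvature $-2\pi i\omega$. For a compact Lie group $H$, a \emph{prequantized $H$-orbifold} is a prequantized symplectic orbifold $Y$ with an action of $H$ on $L$ preserving all structure. Its momentum map is the one given by Kostant's formula. If $Y$ is compact, $Q(Y)\in R(H)$ denotes the index of the Dolbeault--Dirac operator with coefficients in $L$, for an invariant compatible almost complex structure, and $\RR(Y):=\dim Q(Y)$. Signs are chosen so that the coadjoint orbit of a dominant weight quantizes to the representation with that highest weight. We write $\overline Y$ for $(Y,-\omega,L^*)$, so that $Q(\overline Y)=Q(Y)^*$. The symbol $\red$ denotes reduction at zero.

\section{Prequantum charts}

\subsection{Prequantized groupoids and their Hamiltonian spaces}
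We refer to \cite{BCWZ,Xu} for quasi-symplectic groupoids $(\G,\Omega,\phi)$. A Hamiltonian space is a manifold $S$ with an action $a$ along $J:S\to M$ and a $2$-form $\omega$ such that
\begin{equation*}
a^*\omega=\mathrm{pr}_\G^*\Omega+\mathrm{pr}_S^*\omega,\qquad \dd\omega=-J^*\phi,
\end{equation*}
subject to a non-degeneracy condition. Morita equivalences identify Hamiltonian spaces, their orbit spaces and their compositions \cite{Xu}. Pulling $\G$ back to a cover of $M$ by contractible opens and applying a gauge transformation gives a Morita equivalent groupoid with $\phi=0$. Prequantizations are defined on such a representative; see \cite{LGX}, which also discusses their existence. So from now on $\phi=0$. The forms $\Omega$ and $\omega$ are then closed, but may be degenerate.

\begin{defi}\label{def:preq}
A \textbf{prequantization of $\G$} is a prequantization $\E\to\G$ of $\Omega$ with an associative multiplication $\E_g\otimes\E_h\to\E_{gh}$ that is unitary and parallel. A \textbf{prequantization of a Hamiltonian space} $S$ is a prequantization $L\to S$ of $\omega$ with an action $\E_g\otimes L_p\to L_{gp}$ that is unitary and parallel.
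\end{defi}

The unit circle bundle $\wt\G$ of $\E$ is a central extension of $\G$. The horizontal subspace at the unit of $\wt\G_x$ is invariant under conjugation, and gives the splitting $\g_x\oplus\R$ used in the introduction. Products of groupoids are prequantized by tensor products, and $\overline\G$ by $\E^*$. We identify the Bohr--Sommerfeld pairs of $\overline\G$ with those of $\G$ by $\rho\mapsto\rho^*$. The identity bimodule $\G$ is prequantized by $\E$, and a composition $S\circ S'$ by the quotient of $L\otimes L'$. A leaf that occurs in a Bohr--Sommerfeld pair is called a \textbf{Bohr--Sommerfeld leaf}.

\subsection{Charts and slices}
We use the linearization theorem for proper quasi-symplectic groupoids \cite{Zu} in the form stated in \cite[\S3.2.3]{Mol}. It says that, for $x\in M$ and $G:=\G_x$, the restriction of $\G$ to an invariant open around $x$ is Morita equivalent to the restriction of $(G\ltimes\g^*,\Omega_{\mathrm{can}})$ to an invariant open around $0$, with the leaf of $x$ corresponding to $0$.

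\begin{lemma}\label{lem:chart}
Let $x\in M$, $G:=\G_x$ and $\wt G:=\wt\G_x$, and write $\wt\g=\g\oplus\R$. There are an invariant open ball $O\subset\g^*$ about $0$ and a smooth map $\iota:O\to M$, transverse to the leaves and with $\iota(0)=x$, such that the following hold.
\begin{enumerate}[\rm(a)]
\item The map $\iota$ identifies $O/G$ with an open in $B$, and $\iota^*\wt\G\cong\wt G\ltimes O$. The horizontal subalgebra of the isotropy Lie algebra $\wt\g_\lambda$ at $\lambda\in O$ is the kernel of $(\lambda,1)$.
\item For every prequantized Hamiltonian space $S$, the manifold $Y:=O\times_MS$ is a prequantized $\wt G$-manifold with momentum map $(\mu,1)$, where $\mu$ is the projection to $O$.
\item For every prequantized Hamiltonian space $S'$ of $\overline\G$, the manifold $Y':=O\times_MS'$ is a prequantized $\wt G$-manifold with momentum map $(-\mu',-1)$. The part of $(S\times_MS')/\G$ over $O/G$, with its form and line bundle, is $(Y\times Y')\red G$.
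\end{enumerate}
\end{lemma}

\begin{proof}
Take a local section, over a small invariant ball $O$, of the projection of the Morita bibundle to $\g^*$. Its composition with the projection to $M$ is $\iota$. The section gives an isomorphism $\iota^*\G\cong G\ltimes O$ under which
\begin{equation*}
\iota^*\Omega=\Omega_{\mathrm{can}}+t^*\beta-s^*\beta,
\end{equation*}
where $\beta$ is, up to sign, the pull-back of the $2$-form on the bibundle. It is closed because $\phi=0$. The Hamiltonian $G$-space that corresponds to $S$ under the equivalence is $Y$, with the symplectic form $\omega-\mu^*\beta$.

Choose a prequantization $\mathcal B$ of $\beta$ on the ball $O$. Then $\E':=\iota^*\E\otimes t^*\mathcal B^*\otimes s^*\mathcal B$ is a prequantization of $(G\ltimes O,\Omega_{\mathrm{can}})$, and it acts on $L\otimes\mu^*\mathcal B^*$. On isotropy groups $\E'$ agrees with $\E$. The trivial line bundle with the Liouville form as connection form is another prequantization $\E_{\mathrm{can}}$. So $\E'\otimes\E_{\mathrm{can}}^*$ is flat and multiplicative. Parallel transport along the rays in $O$ identifies it with the pull-back of $\E|_G$. This identification is multiplicative, because $G$ commutes with the scaling of $O$. Hence the unit circle bundle of $\E'$ is $\wt G\ltimes O$, and its connection is that of $\wt G\to G$ plus the Liouville form. This gives (a).

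The action of $\E'$ on $L\otimes\mu^*\mathcal B^*$ is parallel. In the directions of $Y$ this says that $\wt G$ preserves the connection. In the directions of $\wt G$ it is Kostant's formula with momentum map $(\mu,1)$. This gives (b). For $S'$ we twist by $\beta$ and $\mathcal B$ with the opposite sign. The two twists cancel on $Y\times_OY'$, which gives (c).
\end{proof}

We call such data a \textbf{chart} $c$ centred at $x$, with \textbf{domain} $O/G$, and we call $Y=Y^c$ the \textbf{slice} of $S$ in this chart. If $S$ is proper, then $\mu:Y\to O$ is proper. Products of charts are charts. The slice of a bimodule in a product chart is a prequantized $\wt G_1\times\wt G_2$-manifold, on whose line bundle the two central circles act with weights $1$ and $-1$.

Given two charts $c_0$ and $c$ of $\G$, the slice of the identity bimodule,
\begin{equation*}
\mathcal T:=O_0\times_M\G\times_MO,
\end{equation*}
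is the \textbf{transition manifold}. Both $G_0$ and $G$ act freely on it. Since $\G\circ S=S$, Lemma \ref{lem:chart}(c) gives an isomorphism of prequantized $\wt G_0$-manifolds
\begin{equation}\label{eq:transition}
(\mathcal T\times Y^c)\red G\cong Y^{c_0}\quad\text{over the intersection of the two domains.}
\end{equation}

\subsection{Bohr--Sommerfeld pairs as representations}\label{sec:BW}
Let $H$ be a compact Lie group. An \textbf{integral pair} $(\lambda,\rho)$ consists of $\lambda\in\mathfrak h^*$ and an irreducible representation $\rho$ of $H_\lambda$ with $\dd\rho=2\pi i\lambda\cdot\mathrm{id}$. Let $\mathbb P_\rho$ be the projective space on which the sections of $\mathcal O(1)$ form $\rho$. The identity component of $H_\lambda$ acts trivially on it. So
\begin{equation*}
Y_{\lambda,\rho}:=H\times_{H_\lambda}\mathbb P_\rho
\end{equation*}
is a flat bundle over the coadjoint orbit of $\lambda$. It is a compact prequantized $H$-manifold whose momentum map is the projection to this orbit.

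The assignment $(\lambda,\rho)\mapsto V_{\lambda,\rho}:=Q(Y_{\lambda,\rho})$ is a bijection from the $H$-orbits of integral pairs to the irreducible representations of $H$. For connected $H$ this is the Borel--Weil theorem. The general case follows by Clifford theory (cf.\ \cite[Chapter IV]{KV}). Indeed, the stabilizer in $H$ of the irreducible $H^0$-module with extremal weight $\lambda$ is $H^0H_\lambda$. Passing to the extremal weight space matches the irreducible $H^0H_\lambda$-modules of this isotype with the representations $\rho$, because the stabilizer of $\lambda$ in $H^0$ is connected.

By Lemma \ref{lem:chart}(a), the Bohr--Sommerfeld pairs $\pi$ over the domain of a chart $c$ are the orbits of the integral pairs $((\lambda,1),\rho)$ of $\wt G$ with $\lambda\in O$. We write $V^c_\pi$ for the corresponding irreducible representation of $\wt G$. If $c$ is centred at a point of $b$, then $V^c_{(b,\rho)}=\rho$. This description also shows that only finitely many pairs lie over a compact subset of $B$.

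\section{Cutting}

\subsection{Periodic functions and cells}
A function on an open in $B$ is called smooth if its pull-back to $M$ is smooth. In a chart it is an invariant function $h$ on an open in $O$, and we put
\begin{equation*}
\zeta_h(\xi):=\big(\dd_\xi h,\ h(\xi)-\langle\xi,\dd_\xi h\rangle\big)\in\wt\g_\xi.
\end{equation*}
Let $Y$ be a slice. Along $\mu^{-1}(\xi)$, the function $h\circ\mu$ has the same $1$-jet as the component of $(\mu,1)$ in the direction $\zeta_h(\xi)$. So its Hamiltonian flow preserves $\mu$, and over $\mu^{-1}(\xi)$ Kostant's lift of this flow to the line bundle is the action of $\exp(t\zeta_h(\xi))$.

\begin{defi}
A smooth function $h$ is \textbf{periodic} if $\exp\zeta_h(\xi)=1$ in $\wt G$, for all $\xi$.
\end{defi}

This does not depend on the chart. Indeed, the pull-back of $h$ to a transition manifold can be computed in either chart. Both $\wt G_0$ and $\wt G$ act freely on the unit circle bundle of that manifold. So the condition in either chart is equivalent to the lifted flow being $1$-periodic. For the same reason $\G$ and $\overline\G$ have the same periodic functions. Integer constants are periodic, and so are integer multiples of a periodic function plus integer constants.

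\begin{defi}
A \textbf{cell} is a compact set $P\subset B$ with a finite family of compact subsets $F\subset P$, called \textbf{facets}, and a periodic function $h_F$ defined near each $F$. We require that, near any $b\in P$,
\begin{equation*}
P=\{h_F\le0\text{ for all }F\ni b\},\qquad F=P\cap\{h_F=0\}\ \text{ for }F\ni b.
\end{equation*}
We write $P^\circ$ for the complement of the facets in $P$. It is open in $B$.
\end{defi}

Finite intersections of cells and products of cells are cells, with the evident facets.

\begin{lemma}\label{lem:cells}
Every neighbourhood of a point $b\in B$ contains a cell $P$ with $b\in P^\circ$. It can be chosen so that replacing each $h_F$ by $N(h_F-\epsilon_F)$ defines a nearby cell, whenever the $\epsilon_F$ are sufficiently small rational numbers and $N$ is a positive integer with all $N\epsilon_F\in\Z$.
\end{lemma}

\begin{proof}
Work in a chart centred at a point of $b$. Let $T$ be a maximal torus of $G$ and $W:=N_G(T)/T$. Then $W$ is finite and $\g^*/G=\tor^*/W$. The preimage $\wt T\subset\wt G$ of $T$ is a torus. The group $W$ preserves its lattice and the splitting $\wt\tor=\tor\oplus\R$.

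Start from a small $W$-invariant polytope in $\tor^*$, with rational normals and with $0$ in its interior. Truncate all its proper faces by rational half-spaces, equivariantly and in order of increasing dimension. The result is a simple polytope whose facets correspond to the proper faces of the first one. Two facets meet only if the corresponding faces are nested. Hence distinct facets in one $W$-orbit are disjoint. These properties persist under small equivariant translations of the facets. The lattice of $\wt T$ contains $(0,1)$ and projects onto that of $T$. So after such a translation we can define the facets, equivariantly, by inequalities $\langle\xi,\zeta\rangle-\gamma\le0$ with $(\zeta,-\gamma)$ in the lattice of $\wt T$.

Fix a facet. Choose a neighbourhood $D$ of it in $\tor^*$ that is invariant under its stabilizer in $W$ and disjoint from the other translates of $D$. For $\xi\in D$, the group $W_\xi$ preserves the facet and hence fixes $\zeta$. Since $W_\xi$ contains the reflections in the roots of $G_\xi$, the vector $\zeta$ is central in $\g_\xi$. Since $G_\xi=G_\xi^0N_{G_\xi}(T)$, it is fixed by $G_\xi$. Therefore the $G$-invariant extension $h$ of $\langle\cdot,\zeta\rangle-\gamma$ from $D$ to $G\cdot D$ is given by the same formula on a neighbourhood of $\xi$ in the slice $\xi+\g_\xi^*$. So $h$ is smooth and $\zeta_h(\xi)=(\zeta,-\gamma)$, which shows that $h$ is periodic. The image of the polytope in $\tor^*/W$, with the images of its facets and these functions, is the required cell.
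\end{proof}

\subsection{The cut along a cell}\label{sec:cut}
By a \textbf{$B$-space} we mean a prequantized symplectic orbifold $Y$ with a continuous map $f:Y\to B$ that has the following two properties.
\begin{itemize}
\item If $h$ is smooth, then $h\circ f$ is smooth and its Hamiltonian flow preserves $f$.
\item If $h$ is periodic, then Kostant's lift of this flow is $1$-periodic.
\end{itemize}
By the first property, the functions $h\circ f$ Poisson commute. Slices are $B$-spaces, by the discussion above.

Let $P$ be a cell such that $f$ is proper over a neighbourhood of $P$. We call $P$ \textbf{generic} for $Y$ if its facets contain no Bohr--Sommerfeld leaves and, for every $b\in P$, the differentials of the functions $h_F\circ f$ with $F\ni b$ are linearly independent along $f^{-1}(b)$.

\begin{rem}\label{rem:generic}
Suppose we are given finitely many cells as in Lemma \ref{lem:cells}, and finitely many requirements, each saying that some product of intersections of these cells is generic for some space. By Sard's theorem, properness and the local finiteness of the Bohr--Sommerfeld leaves, each requirement holds for an open dense set of small parameters $(\epsilon_F)$. So all of them can be met at once, by an arbitrarily small rational perturbation.
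\end{rem}

If $P$ is generic, the \textbf{cut} $Y_P$ is defined as in \cite{Ler,Woo}. Let $b\in P$, let $F_1,\dots,F_j$ be the facets through $b$, and let $V$ be a small neighbourhood of $b$. Over $V$, the cut is the reduction
\begin{equation*}
\big\{(p,w)\in f^{-1}(V)\times\C^j\ \big|\ h_{F_a}(f(p))+\pi|w_a|^2=0,\ a=1,\dots,j\big\}\big/(S^1)^j.
\end{equation*}
The torus is generated by the $j$ displayed functions. By genericity it acts locally freely on this set. By periodicity, Kostant's formula lifts its action to the line bundle. So the reduction is a prequantized symplectic orbifold. Where $h_{F_a}<0$, the section $w_a>0$ identifies it with the reduction in which the index $a$ is omitted, compatibly with the line bundles and connections. These identifications glue the local pieces to a compact $B$-space $Y_P$, which lies over $P$. The following properties are immediate from the construction.
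\begin{enumerate}[(C1)]
\item Over $P^\circ$ the cut $Y_P$ equals $Y$. More generally, $Y_{P\cap R}=Y_P$ over $R^\circ$, for another cell $R$.
\item If $Y$ is a prequantized $H$-orbifold and $H$ preserves $f$, then $Y_P$ is a prequantized $H$-orbifold with the induced momentum map.
\item Cutting commutes with products and with reduction by such a group $H$. If $H$ acts locally freely on its zero level and $P$ is generic for $Y\red H$, then $H$ acts locally freely on the zero level in $Y_P$, and $Y_P\red H=(Y\red H)_P$.
\end{enumerate}
The circles need not act effectively, since $h_F$ may be a multiple of another function with a periodic flow. This is why the line bundle descends although the facets avoid all Bohr--Sommerfeld leaves.

\subsection{Inclusion--exclusion}
We first record how symmetries can be added to statements about orbifolds.

\begin{rem}\label{rem:cyclic}
Let $Y$ be a compact prequantized $K$-orbifold, $C\subset K$ a finite cyclic subgroup and $\chi$ a character of $C$. The line bundle $L\otimes\chi$ prequantizes the orbifold $Y/C$, and the index of the latter is $(Q(Y)\otimes\chi)^C$. The elements of finite order are dense in any compact Lie group. So a linear relation between indices holds in $R(K)$ as soon as it holds non-equivariantly for all these quotients.
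\end{rem}

\begin{prop}\label{prop:IE}
Let $(X,f)$ be a compact $B$-space, prequantized equivariantly for a compact group $K$ that preserves $f$. Let $P_1,\dots,P_n$ be cells such that the $P_i^\circ$ cover $f(X)$ and all the cells $P_I:=\bigcap_{i\in I}P_i$ are generic for $X$. Then
\begin{equation*}
Q(X)=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}(-1)^{|I|+1}\,Q(X_{P_I})\quad\text{in }R(K).
\end{equation*}
\end{prop}

\begin{proof}
By Remark \ref{rem:cyclic} we may assume that $K$ is trivial. Write $X_I:=X_{P_I}$ and $X_\emptyset:=X$.

A Riemannian metric on a symplectic orbifold determines a compatible almost complex structure and a Hermitian connection on the tangent bundle, by local constructions. By Kawasaki's index theorem \cite{Kaw}, the Riemann--Roch number is the integral over the inertia orbifold of a differential form that is built locally from these and from the connection on $L$. So a metric on $X_I$ gives, by pushing this form forward, a finite measure $\nu_I$ on $B$ of total mass $\RR(X_I)$. The restriction of $\nu_I$ to an open $V$ depends only on the part of $X_I$ over $V$, with its metric. We will choose the metrics so that $\sum_I(-1)^{|I|}\nu_I=0$.

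The space $B$ is metrizable and has smooth partitions of unity, since $\G$ is proper. By Lebesgue's covering lemma there is a finite cover of $f(X)$ by opens $V_a$ with the following property: for each $b\in f(X)$ there is an index $i(b)$ such that every $V_a$ whose closure contains $b$ lies in $P^\circ_{i(b)}$. Choose smooth functions $\psi_a\ge0$ supported in $V_a$, with sum $1$ on $f(X)$. Put
\begin{equation*}
I_a:=\{i\in I\mid V_a\not\subset P_i^\circ\}.
\end{equation*}
By (C1), $X_I=X_{I_a}$ over $V_a$. Choose an arbitrary metric $g_I$ on each $X_I$, and replace it by
\begin{equation*}
g'_I:=\sum_a(\psi_a\circ f)\,g_{I_a}.
\end{equation*}

Let $b\in f(X)$ and $i:=i(b)$. Let $V\subset P_i^\circ$ be a neighbourhood of $b$ that meets only those $V_a$ whose closure contains $b$. For these $a$ and for every $I$ we have $(I\cup\{i\})_a=I_a$. So over $V$ we have both $X_{I\cup\{i\}}=X_I$ and $g'_{I\cup\{i\}}=g'_I$. Hence $\nu_{I\cup\{i\}}=\nu_I$ on $V$, and the terms of $\sum_I(-1)^{|I|}\nu_I$ cancel in pairs on $V$. All the measures are supported in $f(X)$, so this sum is zero. Taking total masses proves the proposition.
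\end{proof}

\section{Multiplicities}

\subsection{Reduction by disconnected groups}
Our main input is the following theorem.

\begin{thm}[\cite{Mei1,MS}]\label{thm:MS}
Let $U$ be a compact connected Lie group and $Y$ a compact prequantized $U$-orbifold with momentum map $\mu$. Then $\dim Q(Y)^U=\RR(Y\red U)$. The right-hand side is zero if $\mu^{-1}(0)$ is empty. It is the Riemann--Roch number of the reduced prequantized orbifold if the isotropy groups along $\mu^{-1}(0)$ all have the same dimension. In general it is defined by a partial desingularization of $Y\red U$.
\end{thm}

We also use the multiplicativity of the index \cite{Ati}, whose proof by separation of variables applies to orbifolds. Suppose that a compact group $G$ acts locally freely on a compact orbifold $E$ with almost complex quotient, and let $Y$ be a compact prequantized $G$-orbifold. For a line bundle $L_E$ on $E/G$, the index of $(E\times Y)/G$ with coefficients in $L_E\otimes L$ equals the index of $E/G$ with coefficients in $L_E\otimes(E\times_GQ(Y))$. This holds equivariantly for any compact group acting on $E$ and $L_E$ and commuting with $G$.

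The isotropy groups of $\G$ can be disconnected, so we need the following extension of Theorem \ref{thm:MS}.

\begin{prop}\label{prop:QRdisc}
Let $G$ and $K$ be compact Lie groups and $Y$ a compact prequantized $G\times K$-orbifold. Suppose that the isotropy groups of $G$ along its zero level all have the same dimension; this includes the case of an empty zero level. Then $Q(Y)^G=Q(Y\red G)$ in $R(K)$.
\end{prop}

\begin{proof}
By Remark \ref{rem:cyclic} we may assume that $K$ is trivial. Embed $G$ in a unitary group $U$. Apply \S2 to the groupoid $U\ltimes\mathfrak u^*$, and choose a cell $P$ around $0$ that is generic for both $T^*U$ and $T^*(U/G)$. The cut $N:=(T^*U)_P$ is a compact prequantized $U\times G$-orbifold, with $U$ acting on the left and $G$ on the right. Let $\nu$ be the momentum map of $G$. By (C3), $G$ acts locally freely on $E:=\nu^{-1}(0)$.

Let $kN$ denote $N$ with $k$ times the symplectic form and the $k$-th power $L_N^k$ of the line bundle. For large $k$, the points $t\mu(y)/k$ with $t\in[0,1]$ and $y\in Y$ lie in a small neighbourhood of $0$ consisting of regular values of $\nu$. So the quotients
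\begin{equation*}
Y_{k,t}:=\{k\nu+t\mu=0\}/G\subset(N\times Y)/G,\qquad t\in[0,1],
\end{equation*}
form a smooth family of compact $U$-orbifolds, with line bundles induced by $L_N^k\otimes L$. Fix an invariant compatible almost complex structure on each of $N$ and $Y$. The tangent bundle of $Y_{k,t}$ is identified with the quotient of $TN\oplus TY$ by the complex span of the $\g$-orbit directions. This gives a continuous family of almost complex structures, so the index is independent of $t$. Now $Y_{k,1}=(kN\times Y)\red G$ and $Y_{k,0}=(E\times Y)/G$. By multiplicativity,
\begin{equation*}
\dim Q(Y_{k,1})^U=\ell_k(Q(Y)).
\end{equation*}
Here $\ell_k(V)$ is the dimension of the $U$-invariant part of the index of $E/G$ with coefficients in $L_N^k\otimes(E\times_GV)$. The function $\ell_k:R(G)\to\Z$ is additive and does not depend on $Y$.

The zero level of $U$ in $kN$ is the zero section of $T^*U$. So the zero level of $U$ in $Y_{k,1}$ is $U\times_G\mu^{-1}(0)$. Its isotropy groups have constant dimension, and its quotient is the prequantized orbifold $Y\red G$. Theorem \ref{thm:MS} therefore gives
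\begin{equation}\label{eq:ellk}
\RR(Y\red G)=\ell_k(Q(Y))\quad\text{for all large }k.
\end{equation}

Apply this to the spaces $Y_{\lambda,\rho}$ of \S\ref{sec:BW}. If $\lambda\ne0$, the zero level is empty, so $\ell_k(V_{\lambda,\rho})=0$ for large $k$. If $\lambda=0$, then $G^0$ acts trivially and the reduced space is $\mathbb P_\rho/(G/G^0)$, whose Riemann--Roch number is $\dim\rho^G$. In both cases $\ell_k(V)=\dim V^G$ for the irreducible representation $V$ in question and all large $k$. Since $Q(Y)$ is a finite combination of irreducible representations, \eqref{eq:ellk} proves the proposition.
\end{proof}

Applying the proposition to $Y\times\overline{Y}_{\lambda,\rho}$, we see in particular that
\begin{equation}\label{eq:support}
V_{\lambda,\rho}\text{ occurs in }Q(Y)\text{ only if }\lambda\text{ is in the momentum image of }Y.
\end{equation}

\subsection{Independence of the chart}
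We first quantize the transition manifolds.

\begin{lemma}\label{lem:transition}
Let $b$ be a Bohr--Sommerfeld leaf, $c_0$ a chart centred at a point of $b$, and $c$ any chart whose domain contains $b$. Let $P$ be a cell in the intersection of the domains, generic for the transition manifold $\mathcal T$, in which $b$ is the only Bohr--Sommerfeld leaf. Then
\begin{equation*}
Q(\mathcal T_P)=\sum_{\rho}\rho\otimes\big(V^c_{(b,\rho)}\big)^*\quad\text{in }R(\wt G_0\times\wt G),
\end{equation*}
where the sum is over the Bohr--Sommerfeld pairs $(b,\rho)$.
\end{lemma}

\begin{proof}
The central circle of $\wt G$ acts on $Q(\mathcal T_P)$ with weight $-1$. So it suffices to compute $(Q(\mathcal T_P)\otimes V)^G$ for the irreducible representations $V=V_{(\lambda,1),\rho}$ of $\wt G$. By \eqref{eq:support} this is zero unless $\lambda\in O$ and the leaf of $\lambda$ lies in $P$. That leaf is then Bohr--Sommerfeld, so it is $b$, and $V=V^c_{(b,\rho)}$.

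In this case $b\in P^\circ$, and there $G$ acts freely on $\mathcal T_P=\mathcal T$. The origin is the only point of $O_0$ in the leaf $b$. So the fibre of $\mathcal T$ over $\lambda$ is the set of arrows from $\iota(\lambda)$ to the centre of $c_0$, on which $G_0$ and $G_\lambda$ both act freely and transitively. Hence
\begin{equation*}
(\mathcal T_P\times Y_{(\lambda,1),\rho})\red G=\mathbb P_\rho,
\end{equation*}
where $\wt G_0$ acts through its identification with $\wt G_\lambda$ by such an arrow. By Proposition \ref{prop:QRdisc}, $(Q(\mathcal T_P)\otimes V)^G=Q(\mathbb P_\rho)=\rho$.
\end{proof}

\begin{prop}\label{prop:mult}
Let $S$ be a proper prequantized Hamiltonian space. There is a unique function $m_S:\widehat\G\to\Z$ such that, for every chart $c$ and every cell $R$ in its domain that is generic for $Y^c$,
\begin{equation}\label{eq:mult}
Q(Y^c_R)=\sum_{\pi=(b,\rho),\ b\in R}m_S(\pi)\,V^c_\pi.
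\end{equation}
It has the three properties listed in the introduction. Moreover, $m_{\overline S}=m_S$, and the multiplicities of the identity bimodule form the identity matrix.
\end{prop}

\begin{proof}
By \eqref{eq:support}, only the representations $V_\pi^c$ with $b\in R$ occur in $Q(Y^c_R)$, and then $b\in R^\circ$ by genericity. Every Bohr--Sommerfeld leaf lies in some generic cell, by Lemma \ref{lem:cells} and Remark \ref{rem:generic}. So we must show that the coefficient of $V^c_{(b,\rho)}$ does not depend on the choice of $(c,R)$ with $b\in R^\circ$.

Given two such choices, take a chart $c_0$ centred at a point of $b$. Take a cell $P$ in the domain of $c_0$ and in both sets $R^\circ$, in which $b$ is the only Bohr--Sommerfeld leaf, and which is generic for $Y^{c_0}$ and for both transition manifolds. For either choice $(c,R)$, it follows from \eqref{eq:transition}, (C1) and (C3) that
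\begin{equation*}
Y^{c_0}_P=(\mathcal T_P\times Y^c_R)\red G,
\end{equation*}
and that $G$ acts locally freely on this zero level. By Proposition \ref{prop:QRdisc} and Lemma \ref{lem:transition}, the coefficient of $V^c_{(b,\rho)}$ in $Q(Y_R^c)$ equals that of $\rho$ in $Q(Y^{c_0}_P)$. The latter is the same for both choices. This proves \eqref{eq:mult}, and shows that
\begin{equation*}
m_S(b,\rho)=\dim\big(Q(Y^{c_0}_P)\otimes\rho^*\big)^{G_0}
\end{equation*}
for all small generic cells $P$ around $b$.

So $m_S(b,\rho)$ depends only on the part of $S$ over a neighbourhood of $b$. It vanishes if $\underline S_b$ is empty, since by properness $Y_P^{c_0}$ is then empty for small $P$. If the action over $b$ is locally free, apply Proposition \ref{prop:QRdisc} to $Y^{c_0}_P\times\overline{\mathbb P}_\rho$. The reduced space is a projective bundle over $\underline S_b$, and multiplicativity gives the second property. If $G_0$ is connected, then $\rho$ is a character and $L\otimes\rho^*$ is a $G_0$-equivariant prequantization with momentum map $\mu$. So Theorem \ref{thm:MS} gives the third property. The equality $m_{\overline S}=m_S$ follows from $Q(\overline Y)=Q(Y)^*$.

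Finally, the identity bimodule is proper, since its orbit space is the diagonal of $B\times B$. Its multiplicities vanish at pairs of distinct leaves. At $(b,b)$, use the chart $c_0\times c_0$ and a cell $P\times P'$ with $P\subset(P')^\circ$. The cut is then $\mathcal T_P$, whose index is $\sum_\rho\rho\otimes\rho^*$ by Lemma \ref{lem:transition}.
\end{proof}

\section{Functoriality}

\subsection{Proof of the main theorems}
Theorem \ref{thm:QR} is the case of Theorem \ref{thm:functor} in which $\G_1$ and $\G_3$ are trivial, applied to $\overline{S'}$ and $S$, except that the action is only assumed to be locally free. The following proof covers both situations. The statement about the identity bimodule is part of Proposition \ref{prop:mult}.

\begin{proof}[Proof of Theorems \ref{thm:QR} and \ref{thm:functor}]
Fix $\pi_1=(b_1,\rho_1)$ and $\pi_3=(b_3,\rho_3)$. For $j=1,3$, choose a chart $c_j$ centred at a point of $b_j$. In its domain choose a cell $R_j$ as in Lemma \ref{lem:cells}, with $b_j\in R_j^\circ$ and containing no other Bohr--Sommerfeld leaf. Put $K:=\wt G_1\times\wt G_3$.

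Let $\widehat X$ be the slice of $S\circ S'$ in the chart $c_1\times c_3$. It maps to $B_1\times B_2\times B_3$. Let $c$ be a chart of $\G_2$ with group $G$, and let $Y$ and $Y'$ be the slices of $S$ and $S'$ in the charts $c_1\times c$ and $c\times c_3$. By Lemma \ref{lem:chart}(c),
\begin{equation}\label{eq:localcomp}
\widehat X=(Y\times Y')\red G\quad\text{over the domain of }c,
\end{equation}
and $G$ acts locally freely on this zero level. A function on $B_2$ pulls back to $\widehat X$ as the reduction of its pull-back to the factor $Y$. It follows that $\widehat X$ is a $(B_1\times B_2\times B_3)$-space.

Since $S\circ S'$ is proper, the part of $\widehat X$ over a compact neighbourhood of $R_1\times R_3$ is compact. Let $A\subset B_2$ be its image. By Lemma \ref{lem:cells}, there are finitely many charts $e_1,\dots,e_n$ of $\G_2$, and cells $P_i\subset(P_i')^\circ$ with $P_i'$ in the domain of $e_i$, such that the sets $P_i^\circ$ cover $A$. These conditions persist under small perturbations of all the cells. So, by Remark \ref{rem:generic}, we may assume that every cut below is along a generic cell.

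The cut $X:=\widehat X_{R_1\times R_3}$ is a compact $B_2$-space, prequantized equivariantly for $K$, whose image in $B_2$ lies in $A$. By \eqref{eq:mult}, the coefficient of $\rho_1\otimes\rho_3^*$ in $Q(X)$ is $m_{S\circ S'}(\pi_1,\pi_3)$. In the situation of Theorem \ref{thm:QR}, $X$ is the orbifold in the statement and this coefficient is $\RR(X)$.

Let $I\subset\{1,\dots,n\}$ be non-empty. Pick $i\in I$ and use the chart $c:=e_i$ in \eqref{eq:localcomp}. The cuts
\begin{equation*}
Z:=Y_{R_1\times P_I},\qquad Z':=Y'_{P_i'\times R_3}
\end{equation*}
are compact, because $S$ and $S'$ are proper. Since $P_I\subset(P_i')^\circ$, the facets of $P_i'$ play no role on the zero level of $G$ in $Z\times Z'$. So, by (C1) and (C3), $G$ acts locally freely on this level and
\begin{equation*}
X_{P_I}=(Z\times Z')\red G.
\end{equation*}
Proposition \ref{prop:QRdisc} gives $Q(X_{P_I})=(Q(Z)\otimes Q(Z'))^G$. By \eqref{eq:mult}, applied to the groupoids $\G_1\times\overline\G_2$ and $\G_2\times\overline\G_3$, the coefficients of $\rho_1$ in $Q(Z)$ and of $\rho_3^*$ in $Q(Z')$ are, respectively,
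\begin{equation*}
\sum_{\pi\text{ over }P_I}m_S(\pi_1,\pi)\,(V^c_\pi)^*\qquad\text{and}\qquad\sum_{\pi\text{ over }P'_i}m_{S'}(\pi,\pi_3)\,V^c_\pi.
\end{equation*}
By Schur's lemma, the coefficient of $\rho_1\otimes\rho_3^*$ in $Q(X_{P_I})$ is therefore
\begin{equation*}
\sum_{\pi\text{ over }P_I}m_S(\pi_1,\pi)\,m_{S'}(\pi,\pi_3).
\end{equation*}
This expression no longer involves the chart.

Now apply Proposition \ref{prop:IE} to $X$ and the cells $P_i$. In the alternating sum, each pair $\pi$ over $P_1\cup\dots\cup P_n$ is counted exactly once. So the coefficient of $\rho_1\otimes\rho_3^*$ in $Q(X)$ is the finite sum
\begin{equation*}
\sum_{\pi\text{ over }P_1\cup\dots\cup P_n}m_S(\pi_1,\pi)\,m_{S'}(\pi,\pi_3).
\end{equation*}
It remains to see that the other pairs $\pi=(b,\rho)$ do not contribute. If both $m_S(\pi_1,\pi)$ and $m_{S'}(\pi,\pi_3)$ are non-zero, then $S$ has a point over $(b_1,b)$ and $S'$ has a point over $(b,b_3)$. Moving one of them by $\G_2$, we get a point of $S\times_{M_2}S'$ over $(b_1,b,b_3)$. Hence $b\in A\subset P_1\cup\dots\cup P_n$.
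\end{proof}

\subsection{Proofs of the corollaries}
For a symplectic groupoid, the bundle that defines $d(b,\rho)$ is $\wt\G(x,-)\times_{\wt\G_x}\rho$, where $x\in b$ and $\wt\G(x,-)$ is the source fibre of $\wt\G$ at $x$.

\begin{proof}[Proof of Corollary \ref{cor:symp}]
Let $S'$ be $\G$, acting on itself by left translation along the target map and prequantized by $\E$. This is a Hamiltonian space because $\Omega$ is non-degenerate. Its orbit space is $M$, and $M\to B$ is proper because the source map is. The action is free, and $(p,g)\mapsto g^{-1}p$ identifies $(S\times_M\overline{S'})/\G$ with $S$ as a prequantized symplectic manifold.

The reduced space of $S'$ at $b$ is the quotient of the target fibre at $x$ by $\G_x$. Inversion identifies it with the leaf $b$, equipped with the opposite symplectic form. It identifies the bundle induced by $\E\otimes\rho^*$ with the dual of the bundle that defines $d(b,\rho)$. Hence $m_{S'}=d$, and the first formula follows from Theorem \ref{thm:QR}. The second is the case $S=S'$.
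\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Let $\Lambda\subset\tor$ be the lattice of $T$ and $\Lambda^*\subset\tor^*$ its dual. Since the orbits are isotropic, each has a connected invariant neighbourhood on which the action has an invariant momentum map $\mu$. Kostant's formula then lifts the action of $\tor$ to $L$, and $\Lambda$ acts on $L$ by a constant character. After adding a constant to $\mu$, this character is trivial and the lift is an action of $T$. This normalizes $\mu$ up to a constant in $\Lambda^*$, and such a constant twists the lift by the corresponding character of $T$. So the local momentum maps define a map $J:S\to B:=\tor^*/\Lambda^*$. By Kostant's formula, $J^{-1}(0)=Z$.

Let $\G$ be the compact symplectic groupoid $T\times B\rightrightarrows B$. It is the quotient of $T\ltimes\tor^*$ by $\Lambda^*$. Prequantize it by the quotient of $\E_{\mathrm{can}}$, on which $\Lambda^*$ acts through the characters of $T$. The preceding paragraph says exactly that $(S,L)$ is a prequantized Hamiltonian space of $\G$. The isotropy groups of $\G$ are connected, its leaves are points, and $0$ is the only Bohr--Sommerfeld leaf. By Corollary \ref{cor:symp}, $\RR(S)=m_S(0)=\RR(Z/T)$.
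\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:verlinde}]
Let $\G_1$ be the product of the groupoids attached to the circles that are not glued, and let $\G_2:=\G\times\overline\G$. We can regard $\mathcal M(\Sigma)$ as a $(\G_1,\G_2)$-bimodule, and the identity bimodule of $\G$ as a bimodule for $\G_2$ and the trivial groupoid. Their composition is obtained by equating the holonomies around the two glued circles and dividing by changes of the framing on the resulting circle. This is $\mathcal M(\Sigma')$ with its usual $2$-form \cite{AMM}.

The action by changes of framing is free, because the component of $\Sigma'$ that contains the circle has another framed point. The composition is proper, since its orbit space is compact. So Theorem \ref{thm:functor} applies. The multiplicities of the identity bimodule form the identity matrix, and the formula follows.
\end{proof}

\end{document}
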